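\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Sharp conditions for the dispersive Gibbs phenomenon]
{Sharp conditions for the Gibbs phenomenon in dispersive PDEs on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
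Biondini and Trogdon showed that linear dispersive PDEs resolve the jumps of piecewise smooth initial conditions (ICs) through universal profiles. We characterize the ICs for which this description holds uniformly on the line after every change of variable. We also show that it holds in logarithmic mean at any jump of any $L^2$ function. Finally, we prove that the overshoot is strictly larger than the Wilbraham--Gibbs constant for every real polynomial dispersion relation of degree $n\ge2$, and we find its expansion for large $n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Near a jump, the partial sums of a Fourier series overshoot their limit. The size of the overshoot, as a fraction of the jump, tends to the Wilbraham--Gibbs constant
\[
\g=\frac{\Si(\pi)}{\pi}-\frac12=0.0894898\ldots,\qquad \Si(y)=\int_0^y\frac{\sin k}{k}\,dk .
\]
Similar oscillations appear as $t\downarrow0$ in the initial value problem
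\begin{equation}\label{e:pde}
iq_t-\omega(D)q=0,\qquad q(x,0)=q_o(x),\qquad D=-i\partial_x,
\end{equation}
where $\omega$ is a real polynomial of degree $n\ge2$.

Biondini and Trogdon \cite{BT} studied \eqref{e:pde} for ICs that have finitely many jumps and are of class $H^1$ between them. They proved that, within distance $O(t^{1/n})$ of a jump, the rescaled solution converges to a profile determined by the leading term of $\omega$. They obtained similar expansions for jumps of $q_o^{(m)}$, and showed that the overshoot tends to $\g$ as $n\to\infty$. Boundary value problems are treated in \cite{TB}, and nonlinear Schr\"odinger equations were considered earlier in \cite{DM,Taylor}.

This leaves two questions. \emph{Which hypotheses on the IC does universality require? And what does $\g$ say about an equation of fixed order?} We answer the first with a necessary and sufficient condition, and with a mean convergence theorem that requires no regularity. The answer to the second is that $\g$ is the best lower bound for the overshoot that is valid for all the equations \eqref{e:pde}.

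Our condition is modeled on the theorems of Goffman and Waterman \cite{GW} and Baernstein and Waterman \cite{BW}, which describe the functions whose Fourier series converge everywhere, or uniformly, after every change of variable. From that theory we take the idea of aligning the oscillations of a function with those of a kernel, as well as Waterman's weighted variation \cite{Waterman} and Chanturiya's modulus of variation (see the survey \cite{Avd}). For \eqref{e:pde}, boundedness of the solution for ICs of bounded variation follows from an estimate of Stein and Wainger \cite{SW}. Oskolkov \cite{Osk1} developed the periodic theory for such ICs, and the critical role of quadratic variation when $n=2$ already appears in his work \cite{Osk2}.

The paper is organized as follows. Section~\ref{s:summary} states the results. Sections~\ref{s:suff} and~\ref{s:nec} prove the two halves of the characterization, Section~\ref{s:L2} treats $L^2$ data, and Section~\ref{s:gibbs} concerns the overshoot. Section~\ref{s:remarks} contains some final remarks. Two appendices supply the estimates for oscillatory integrals and for the modulus of variation.

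We assume throughout that $\omega$ is monic and $\omega(0)=0$. This can be arranged by a phase rotation and a rescaling of time, followed if necessary by a reflection ($n$ odd) or a complex conjugation ($n$ even). The solution is $q(\cdot,t)=e^{-it\omega(D)}q_o$, which is defined for every tempered distribution $q_o$. We write $H$ for the Heaviside function and $[f(c)]=f(c^+)-f(c^-)$.

\section{Summary of results}\label{s:summary}

\subsection{Uniform short-time behavior}

Call $f:\R\to\mathbb C$ \emph{regulated} if it has finite one-sided limits at every point and finite limits at $\pm\infty$. Such a function is a uniform limit of step functions with finitely many steps. It has at most countably many jumps, which may be dense, and only finitely many of them exceed any given size.

A \emph{chain} in an interval $J$ is a finite, strictly increasing or strictly decreasing sequence $x_0,\dots,x_P$ of points of $J$ at which $f$ is continuous. For $\beta>0$ let
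\[
V_\beta(f;J)=\sup_{\text{chains in }J}\ \sum_{j=1}^P\frac{|f(x_j)-f(x_{j-1})|}{j^\beta}.
\]

\begin{definition}
A regulated function $f$ belongs to $\W_\beta$ if $V_\beta(f;J)\to0$ as $\delta\downarrow0$ when $J$ is any of the intervals $(c,c+\delta)$, $(c-\delta,c)$ with $c\in\R$ fixed, $(1/\delta,\infty)$, or $(-\infty,-1/\delta)$.
\end{definition}

Fix an integer $m\ge0$. The universal profiles are
\[
G_n=e^{-iD^n}H,\qquad
\Phi_m(y)=\frac1{2\pi}\int_\R e^{iky}\Big(e^{-ik^n}-\sum_{0\le j\le m/n}\frac{(-ik^n)^j}{j!}\Big)\frac{dk}{(ik)^{m+1}} .
\]
Thus $\Phi_0=G_n-H$. For $y>0$, $\Phi_m(y)$ is the special function $I_{\omega,m}(y,1)$ of \cite{BT} with $\omega=k^n$. We shall see that $\Phi_m$ is bounded and vanishes at $\pm\infty$.

Let $T_m(t,k)$ be the Taylor polynomial of degree $m$ of $k\mapsto e^{-it\omega(k)}$ at $k=0$; in particular $T_0=1$. If $f=q_o^{(m)}$ is regulated and $S\subset\R$ is finite, define the residual $E_S$ by
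\begin{equation}\label{e:expansion}
q(x,t)=T_m(t,D)q_o(x)+t^{m/n}\sum_{c\in S}[f(c)]\,\Phi_m\Big(\frac{x-c}{t^{1/n}}\Big)+E_S(x,t).
\end{equation}
It depends on $q_o$ only through $f$; see \eqref{e:residual}. We say that $f$ \emph{admits the uniform expansion of order $m$} if, for every finite $S$,
\begin{equation}\label{e:uniform}
\limsup_{t\downarrow0}\,t^{-m/n}\|E_S(\cdot,t)\|_{L^\infty(\R)}\le\|\Phi_m\|_\infty\,\sup_{c\notin S}|[f(c)]| .
\end{equation}
The right-hand side is zero if $S$ contains all the jumps, and it can always be made arbitrarily small by enlarging $S$.

\begin{theorem}[Sharp universality]\label{t:main}
Let $n\ge2$, $m\ge0$ and $\beta=\frac12+\frac mn$. For a regulated function $f$ the following are equivalent:
\begin{enumerate}
\item[(a)] $f\in\W_\beta$.
\item[(b)] For every homeomorphism $h$ of $\R$, the function $f\circ h$ admits the uniform expansion of order $m$.
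\end{enumerate}
Moreover, the sum of a function in $\W_\beta$ and a function with integrable Fourier transform admits this expansion.
\end{theorem}

A piecewise $H^1$ function is the sum of a compactly supported, piecewise linear function and an element of $H^1(\R)$, whose Fourier transform is integrable. Hence the case $m=0$ contains the universality theorem of \cite{BT}, and extends it from the regions $|x-c|\le Ct^{1/n}$ to the whole line.

Recall that $f$ has bounded $p$-variation if the sums $\sum|f(x_j)-f(x_{j-1})|^p$ over finite increasing sequences are bounded.

\begin{corollary}[Critical variation]\label{c:pvar}
Let $1\le p<\infty$. All functions of bounded $p$-variation admit the uniform expansion of order $m$ if and only if $p(n-2m)<2n$. For $m=0$ the condition is $p<2$, whatever the dispersion relation.
\end{corollary}

\subsection{Short-time behavior without regularity}

Suppose that $q_o\in L^2(\R)$ has finite one-sided limits at a point $c$. We make no other assumption. For $X>0$ let
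\[
e_X(t)=\int_{-X}^X\big|q(c+t^{1/n}y,t)-q_o(c^-)-[q_o(c)]\,G_n(y)\big|^2\,dy .
\]

\begin{theorem}[Universality for $L^2$ data]\label{t:L2}
For every such $q_o$ and every $X$,
\[
\lim_{T\downarrow0}\frac1{\log(1/T)}\int_T^1e_X(t)\,\frac{dt}t=0 .
\]
Logarithmic means cannot be replaced by ordinary means: there is a compactly supported $q_o$, continuous except for a jump at $c$, for which $T^{-1}\int_0^Te_2(t)\,dt$ is unbounded as $T\downarrow0$.
\end{theorem}

In particular, for each $\eta>0$ the times at which $e_X(t)>\eta$ have logarithmic density zero.

\subsection{The overshoot}

Let $\g_n=\sup_{y\in\R}\real G_n(y)-1$. It is shown in \cite{BT} that $\g_n\to\g$.

\begin{theorem}[Optimal lower bound for the overshoot]\label{t:gibbs}
\leavevmode
\begin{enumerate}
\item[(i)] $\g_n>\g$ for every $n\ge2$.
\item[(ii)] Along each parity, $\g_n$ has a complete asymptotic expansion in powers of $1/n$. It begins
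\[
\g_n=\begin{cases}
\displaystyle \g+\frac{\pi^2}{24n^2}+\frac{\zeta(3)}{3n^3}+O(n^{-4}),&n\text{ even},\\[3mm]
\displaystyle \g+\frac1{2n}+\frac{\pi^2}{24n^2}+\Big(\frac{\zeta(3)}3-\frac{\pi^4}{48}\Big)\frac1{n^3}+O(n^{-4}),&n\text{ odd}.
\end{cases}
\]
\item[(iii)] If $q_o\in L^2(\R)$ has a jump $[q_o(c)]\ne0$, then for every $\delta>0$
\begin{equation}\label{e:overshoot}
\liminf_{t\downarrow0}\ \esssup_{|x-c|<\delta}\ \real\frac{q(x,t)-q_o(c^+)}{[q_o(c)]}\ \ge\ \g_n .
\end{equation}
If $q_o$ also admits the uniform expansion of order $0$, then for all small $\delta$ the limit exists and equals $\g_n$.
\end{enumerate}
\end{theorem}

For $n=60$ the terms displayed in (ii) give $0.089606$, in agreement with the value $0.0896059$ computed numerically in \cite{BT}.

\section{Short-time asymptotics: ICs of generalized bounded variation}\label{s:suff}

We first fix notation for the rest of the paper. For $0<\ep\le1$ let $\omega_\ep(k)=\ep^n\omega(k/\ep)$, and let $\omega_0(k)=k^n$. Let $p_\ep$ be the Taylor polynomial of degree $m$ of $e^{-i\omega_\ep}$ at $0$, and put
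\[
\mu_\ep(k)=\frac{e^{-i\omega_\ep(k)}-p_\ep(k)}{(ik)^m}.
\]
This is a smooth, bounded function of $(\ep,k)\in[0,1]\times\R$. It satisfies $\mu_\ep(0)=0$ and $\mu_0(D)H=\Phi_m$. With $\ep=t^{1/n}$, equation \eqref{e:expansion} reads
\begin{equation}\label{e:residual}
t^{-m/n}E_S(x,t)=\mu_\ep(\ep D)f(x)-\sum_{c\in S}[f(c)]\,\Phi_m\Big(\frac{x-c}\ep\Big).
\end{equation}

Choose $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set $\psi(k)=\chi(k)-\chi(2k)$. The letters $N$ and $R$ denote powers of $2$, so that $\sum_{N>R}\psi(k/N)=1-\chi(k/R)$. With $B$ and $N_0$ as in Lemma~\ref{l:kernel}, let
\[
\Omega_N=\big(N^{n-1}/(2B),\,2BN^{n-1}\big).
\]
Finally, let $\alpha_\ep=\lim_{k\to\infty}p_\ep(k)/(ik)^m$, and define the truncated multiplier
\[
\mu_\ep^R(k)=(\mu_\ep(k)+\alpha_\ep)\chi(k/R)-\alpha_\ep .
\]
The main step is to show that the truncation error is small at all scales at once.

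\begin{lemma}\label{l:high}
If $f\in\W_\beta$, then
\[
\lim_{R\to\infty}\ \sup_{0\le\ep\le1,\ \lambda>0}\big\|(\mu_\ep-\mu_\ep^R)(\lambda D)f\big\|_\infty=0 .
\]
\end{lemma}

\begin{proof}
Take $R\ge N_0$. We have $\mu_\ep-\mu_\ep^R=\sum_{N>R}(\mu_\ep+\alpha_\ep)\psi(k/N)$. The function $\mu_\ep+\alpha_\ep$ is the sum of $(ik)^{-m}e^{-i\omega_\ep}$ and a linear combination of $k^{-1},\dots,k^{-m}$ with bounded coefficients. The kernel of $k^{-j}\psi(k/N)$ has $L^1$ norm $O(N^{-j})$, so this linear combination contributes $O(1/R)$.

It remains to bound $\sum_{N>R}|u_N(x)|$, where $u_N$ is obtained by applying the multiplier $(ik)^{-m}e^{-i\omega_\ep(k)}\psi(k/N)$, evaluated at $k=\lambda D$, to $f$. Since $1-e^{-ik}\neq0$ on the support of $\psi$, the function
\[
a(k)=\frac{\psi(k)}{(ik)^m(1-e^{-ik})}
\]
is smooth. Let $K$ be the corresponding kernel in Lemma~\ref{l:kernel}, with $\tau=1$. Then
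\[
u_N(x)=N^{-m}\int K(y)\,\big\{f(x-\lambda y)-f(x-\lambda y-\lambda/N)\big\}\,dy .
\]
By \eqref{e:K2}, the complement of $N^{n-1}/B\le|y|\le BN^{n-1}$ contributes $O(N^{-n})$. On each of the two remaining intervals we use \eqref{e:K1} and write $y=(j+s)/N$, with $j\in\mathbb Z$ and $0\le s<1$. For almost every $s$, the sum over $j$ is a sum of at most $M_N=BN^n$ increments of $f$ along a chain in $x\pm\lambda\Omega_N$. Since $m+n/2=n\beta$, we obtain
\begin{equation}\label{e:uN}
|u_N(x)|\le C\sum_\pm M_N^{-\beta}\,v(M_N;x\pm\lambda\Omega_N)+CN^{-n},
\end{equation}
where $v$ is the modulus of variation defined in Appendix~\ref{a:variation}.

The two signs are treated in the same way, so consider $J_N=x+\lambda\Omega_N$. Split the values of $\log_2N$ into finitely many residue classes, depending only on $B$, so that the intervals $J_N$ within each class are disjoint. Fix one class. Its intervals move to the right as $N$ increases.

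Given $\eta>0$, take the finite set $Z$ of Lemma~\ref{l:var}(ii). We may assume that it has at least two points; let $d$ be its smallest gap. At most $|Z|$ of the $J_N$ meet $Z$. If $z_1<z_2$ are the first two points of $Z$ to the right of $x$, then
\[
\frac{\max Z-x}{z_2-x}\le1+\frac{\operatorname{diam}Z}{d}.
\]
Hence the number of $J_N$ contained in $(z_2,\max Z)$ is bounded in terms of $Z$ alone. It follows that all but $C_Z$ of the $J_N$ lie in at most three components of $\R\setminus Z$, with $C_Z$ independent of $x$ and $\lambda$. This is also true when fewer than two points of $Z$ lie to the right of $x$. Applying Lemma~\ref{l:var}(i) in those components gives
\[
\sum_{N>R}M_N^{-\beta}v(M_N;J_N)\le3\cdot4^\beta\eta+C_Z\sup_{M\ge R}M^{-\beta}v(M;\R),
\]
where the sum runs over the chosen class. The last term tends to $0$ as $R\to\infty$ by Lemma~\ref{l:var}(iii), and $\eta$ is arbitrary.
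\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}: sufficiency]
The class $\W_\beta$ is invariant under homeomorphisms. It therefore suffices to prove \eqref{e:uniform} for $f\in\W_\beta$.

The function $\mu_\ep^R$ is the Fourier transform of a finite measure of total mass zero. For fixed $R$ this measure depends continuously on $\ep\in[0,1]$ in total variation. Lemma~\ref{l:high} thus implies
\begin{equation}\label{e:trunc}
\lim_{R\to\infty}\limsup_{\ep\downarrow0}\big\|\mu_\ep(\ep D)f-\mu_0^R(\ep D)f\big\|_\infty=0 .
\end{equation}
The function $\Phi^R=\mu_0^R(D)H$ is bounded and vanishes at $\pm\infty$. By Lemma~\ref{l:high} applied to $H$, we have $\Phi^R\to\Phi_m$ in $L^\infty$, so $\Phi_m$ has the same two properties.

Let $u=f-\sum_{c\in S}[f(c)]H(\cdot-c)$ and $\Lambda=\sup_{c\notin S}|[f(c)]|$. Given $\eta>0$, choose a step function $s$ within $\eta$ of $u$. Its jumps have size at most $\Lambda+2\eta$, and
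\[
\mu_0^R(\ep D)s(x)=\sum_c[s(c)]\,\Phi^R\big((x-c)/\ep\big).
\]
This is a finite sum whose terms concentrate at distinct points as $\ep\downarrow0$. The upper limit of its norm is therefore at most $(\Lambda+2\eta)\|\Phi^R\|_\infty$. Letting $\eta\downarrow0$ with $R$ fixed, we get
\[
\limsup_{\ep\downarrow0}\Big\|\mu_0^R(\ep D)f-\sum_{c\in S}[f(c)]\,\Phi^R\Big(\frac{\cdot-c}\ep\Big)\Big\|_\infty\le\Lambda\|\Phi^R\|_\infty .
\]
Now let $R\to\infty$ and use \eqref{e:residual} and \eqref{e:trunc}. This proves \eqref{e:uniform}.

Finally, if $\hat w\in L^1$, then $w$ is continuous and vanishes at infinity, and
$\|\mu_\ep(\ep D)w\|_\infty\le\int|\mu_\ep(\ep k)\hat w(k)|\,dk\to0$ by dominated convergence. This gives the last assertion of the theorem.
\end{proof}

\begin{remark}
If $f$ is piecewise $H^1$, as in \cite{BT}, one also has a rate on the whole line. Let $S$ contain all the jumps, and replace $\Phi_m$ by $\mu_\ep(D)H$ in \eqref{e:expansion}. The residual becomes $\ep^m\mu_\ep(\ep D)u$, with $u'\in L^2$. By the Cauchy--Schwarz inequality it is at most $\ep^m\|\mu_\ep(\ep k)/k\|_{2}\|u'\|_2=O(t^{(m+1/2)/n})$.
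\end{remark}

\section{Short-time asymptotics: changes of variable}\label{s:nec}

If $f\notin\W_\beta$, we shall move its oscillations so that they resonate with those of $\Phi_m$ along a sequence of times. By Lemma~\ref{l:waves} there are $\sigma>0$ and $0<y_0<y_1<\cdots$ such that
\begin{equation}\label{e:waves}
|\Phi_m(y_j)-\Phi_m(y_{j-1})|\ge2\sigma j^{-\beta},\qquad j\ge1 .
\end{equation}
Write $Y_j=(y_{j-1},y_j)$.

\begin{proof}[Proof of Theorem~\ref{t:main}: necessity]
Suppose $f\notin\W_\beta$. Then there are $b>0$ and bounded open intervals $J_1,J_2,\dots$, with disjoint closures and tending monotonically to a point of $[-\infty,\infty]$, such that each $J_l$ contains a chain with
\[
\sum_{j=1}^Pj^{-\beta}|f(x_j)-f(x_{j-1})|>b .
\]
The chain and its length depend on $l$. After passing to a subsequence and composing $f$ with a preliminary homeomorphism, we may assume that all these chains decrease and that $|J_l|\to0$. Let $\xi_l$ be the midpoint of $J_l$.

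\emph{Step 1: test functionals.} Let $\kappa_{\ep,R}$ be the Schwartz function with Fourier transform $\chi(k/R)\mu_\ep(k)$. A primitive of $\kappa_{0,R}$ is $\chi(D/R)\Phi_m$, which tends to $\Phi_m$ pointwise on $(0,\infty)$. By \eqref{e:waves}, we can choose first $R_l\ge1$ and then $\ep_l>0$ so that $\kappa_l=\kappa_{\ep_l,R_l}$ satisfies
\begin{equation}\label{e:choice}
\Big|\int_{Y_j}\kappa_l\Big|\ge\sigma j^{-\beta}\quad(1\le j\le P),\qquad \ep_l\,(l+y_P)<\tfrac12|J_l| .
\end{equation}
For bounded $u$ define
\[
L_l(u)=\int\kappa_l(y)\,u(\xi_l-\ep_ly)\,dy=\big(\chi(\ep_lD/R_l)\,\mu_{\ep_l}(\ep_lD)u\big)(\xi_l).
\]

\emph{Step 2: two changes of variable on $J_l$.} The numbers $w_j=(f(x_j)-f(x_{j-1}))\int_{Y_j}\kappa_l$ satisfy $\sum|w_j|>\sigma b$. Sorting them by the signs of their real or imaginary parts, we find a set $A$ of indices with
\[
\Big|\sum_{j\in A}w_j\Big|>b':=\sigma b/4 .
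\]
Define two step functions $s^0,s^1:J_l\to J_l$ as follows. On $\xi_l-\ep_lY_j$ let $s^0=x_{j-1}$, and let $s^1=x_j$ if $j\in A$ and $s^1=x_{j-1}$ otherwise. Let both functions equal $x_0$ to the right of these $P$ intervals and $x_P$ to their left.

Both functions are nondecreasing, so each is an almost everywhere limit of increasing homeomorphisms of $J_l$. Moreover, $f$ is continuous at every $x_j$. By dominated convergence there are increasing homeomorphisms $h_l^0,h_l^1$ of $J_l$, which we extend by the identity, such that
\begin{equation}\label{e:gap}
|L_l(f\circ h_l^1-f\circ h_l^0)|>b' .
\end{equation}

\emph{Step 3: assembly.} We have $|L_l(u)|\le\ep_l^{-1}\|\kappa_l\|_\infty\|u\|_1$. Pass to a subsequence along which
\[
2\sup|f|\ \ep_l^{-1}\|\kappa_l\|_\infty\sum_{l'>l}|J_{l'}|\le b'/4 .
\]
Start from $h=\mathrm{id}$ and redefine $h$ on the intervals $J_l$ in turn. At stage $l$, by \eqref{e:gap}, one of the choices $h_l^0,h_l^1$ gives $|L_l(f\circ h)|\ge b'/2$; we make that choice. All later stages together change this quantity by at most $b'/4$. The final map $h$ is an increasing bijection of $\R$, and $F=f\circ h$ satisfies $|L_l(F)|\ge b'/4$ along the subsequence.

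Now let $S$ be any finite set, and write \eqref{e:residual} for $F$ at time $t=\ep_l^n$. Apply $\chi(\ep_lD/R_l)$, whose norm on $L^\infty$ is a constant $C_\chi$, and evaluate at $\xi_l$. A point $c\in S$ belongs to at most one $J_l$, so $|\xi_l-c|/\ep_l\to\infty$ by \eqref{e:choice}. Since $R_l\ge1$ and $\Phi_m$ is bounded and vanishes at infinity, the terms coming from $S$ tend to zero. Hence
\[
\limsup_{t\downarrow0}t^{-m/n}\|E_S(\cdot,t)\|_\infty\ge\frac{b'}{4C_\chi}
\]
for every finite $S$. This violates \eqref{e:uniform} once $S$ is large enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:pvar}]
The condition on $p$ is equivalent to $1-1/p<\beta$. Suppose that it holds and that $f$ has bounded $p$-variation. Then $f$ is regulated, and H\"older's inequality bounds $V_\beta(f;J)^p$ by a constant times the $p$-variation of $f$ on $J$. The latter tends to zero as an open interval $J$ shrinks to one of its endpoints, finite or infinite. Otherwise infinitely many disjoint intervals would each carry a fixed amount of $p$-variation. Thus $f\in\W_\beta$.

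If $1-1/p\ge\beta$, then $p\ge2$. Let $f$ consist of disjoint triangular bumps of heights $d_j=j^{\beta-1}/\log(j+1)$, accumulating monotonically at a finite point. Its $p$-variation is at most $2\sum d_j^p<\infty$, whereas $V_\beta(f;\R)\ge\sum(2j)^{-\beta}d_j=\infty$. By Lemma~\ref{l:var}(ii), $f\notin\W_\beta$. Some $f\circ h$ therefore fails to admit the expansion, and it has the same $p$-variation as $f$.
\end{proof}

\section{Short-time asymptotics: square-integrable ICs}\label{s:L2}

A wave of frequency $k$ that reaches $c$ at time $t$ starts at a distance of order $t|k|^{n-1}$ from $c$. Different dyadic ranges of time therefore see almost orthogonal parts of the IC. We combine this observation with the local smoothing identity of Kenig, Ponce and Vega \cite{KPV}.

\begin{proof}[Proof of Theorem~\ref{t:L2}]
Take $c=0$. For the IC $q_o(0^-)\one_{(-1,0)}+q_o(0^+)\one_{(0,1)}$ we have $e_X(t)\to0$ by Theorem~\ref{t:main}. After subtracting it, we may assume that the IC is a function $u\in L^2$ with $u(0^\pm)=0$. Put $u_\ep(y)=u(\ep y)$. Then
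\[
\delta(\ep)^2:=\int\frac{|u_\ep(y)|^2}{1+y^2}\,dy=\int\frac{\ep\,|u(x)|^2}{\ep^2+x^2}\,dx\longrightarrow0\qquad(\ep\downarrow0).
\]
For $\ep=1,\frac12,\frac14,\dots$, rescaling gives
\begin{equation}\label{e:block}
\int_{(\ep/2)^n}^{\ep^n}e_X(t)\,\frac{dt}t\le C\int_{2^{-n}}^1\int_{-X}^X\big|e^{-i\tau\omega_\ep(D)}u_\ep\big|^2\,dy\,d\tau .
\end{equation}

Increase $N_0$ so that $N_0^{n-1}\ge2BX$. Let $\one_N$ be the indicator function of $\Omega_N\cup(-\Omega_N)$, and decompose
\[
u_\ep=\chi(D/N_0)u_\ep+\sum_{N>N_0}\psi(D/N)\big((1-\one_N)u_\ep\big)+w_\ep,
\qquad w_\ep=\sum_{N>N_0}\psi(D/N)(\one_Nu_\ep).
\]
The kernel of $e^{-i\tau\omega_\ep}\chi(k/N_0)$ is $O((1+y^2)^{-1})$, uniformly in $\tau$ and $\ep$. If $|y|\le X$ and $\one_N(z)=0$, then \eqref{e:K2} bounds the kernel of $e^{-i\tau\omega_\ep}\psi(k/N)$ at $y-z$ by $CN^{-1}(1+z^2)^{-1}$. The evolution of $u_\ep-w_\ep$ is therefore $O(\delta(\ep))$ on $[-X,X]$.

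The Fourier transform of $w_\ep$ is supported in $|k|\ge N_0$, where $|\omega_\ep'(k)|\ge|k|^{n-1}/C$. On each of these two half-lines, take $\omega_\ep(k)$ as the integration variable and apply Plancherel's theorem in $\tau$. Since the supports of the $\psi(k/N)$ have bounded overlap, this gives
\begin{align*}
\int_{-X}^X\int_\R\big|e^{-i\tau\omega_\ep(D)}w_\ep\big|^2\,d\tau\,dy
&\le C\int\frac{|\hat w_\ep(k)|^2}{|k|^{n-1}}\,dk\\
&\le C\sum_{N>N_0}N^{1-n}\|\psi(D/N)(\one_Nu_\ep)\|_2^2 .
\end{align*}
Set $r=\ep N^{n-1}$ and $\Lambda=N/\ep$, and let $U_r$ be the restriction of $u$ to $r/(2B)<|x|<2Br$. The term with index $N$ equals $r^{-1}\|\psi(D/\Lambda)U_r\|_2^2$. The numbers $r$ and $\Lambda$ are powers of $2$ with $r\ge\ep$, and they determine $\ep$ and $N$ because $r\Lambda=N^n$. Also $\sum_\Lambda\|\psi(D/\Lambda)U_r\|_2^2\le C\|U_r\|_2^2$. Summing \eqref{e:block} over the dyadic $\ep\in[\ep_0,1]$, we find
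\begin{align*}
\int_{\ep_0^n}^1e_X(t)\,\frac{dt}t
&\le C\sum_{\ep\ge\ep_0}\delta(\ep)^2+C\sum_{r\ge\ep_0}\frac{\|U_r\|_2^2}{r}\\
&\le C\sum_{\ep\ge\ep_0}\delta(\ep)^2+C\int_{|x|>\ep_0/(2B)}\frac{|u(x)|^2}{|x|}\,dx .
\end{align*}
Both terms are $o(\log(1/\ep_0))$, which proves the first assertion.

For the second, let $Q=[-1,1]\times[\frac12,1]$. Choose $\phi\in C_c^\infty(-\infty,0)$ with $0\le\phi\le1$ and $\phi=1$ on $[-n,-n/2]$, and put $\phi_N(y)=e^{iNy}\phi(N^{1-n}y)$. We have
\[
(N+N^{1-n}\xi)^n=N^n+n\xi+O\big(N^{-n}(1+|\xi|)^n\big).
\]
Fourier inversion then shows that $|e^{-i\tau D^n}\phi_N(y)|\to\phi(-n\tau)=1$ as $N\to\infty$, uniformly for $(y,\tau)\in Q$. Take $L$ large values of $N$ for which the $\phi_N$ have disjoint supports. By averaging over signs we obtain $w=\sum\pm\phi_N$ with
\[
\|w\|_\infty=1,\qquad\|e^{-i\tau D^n}w\|_{L^2(Q)}^2\ge L/4 .
\]

Consider the bounded operators $u\mapsto e^{-i\tau\omega_\ep(D)}u_\ep$ from $C_0(-1,1)$ to $L^2(Q)$. Testing them on $u=w(\cdot/\ep)$ shows that the lower limit of their norms as $\ep\downarrow0$ is at least $\sqrt L/2$, for every $L$. By the uniform boundedness principle, some $u\in C_0(-1,1)$ has unbounded images along $\ep=2^{-j}$. For this IC, $T^{-1}\int_{T/2}^Te_2(t)\,dt$ is unbounded along $T=\ep^n$. By Theorem~\ref{t:main} the same holds for $q_o=u+(1-x)\one_{(0,1)}$.
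\end{proof}

\section{Gibbs phenomenon at fixed and large order}\label{s:gibbs}

\subsection{Series for the profile}

Let $\nu=1/n$ and
\[
\mathcal A(y)=\int_0^\infty\sin(ky)\cos(k^n)\,\frac{dk}k,\qquad
\mathcal B(y)=\int_0^\infty\cos(ky)\sin(k^n)\,\frac{dk}k .
\]
From $G_n(y)=\frac12+\frac1{2\pi}\,\mathrm{p.v.}\!\int e^{iky-ik^n}\frac{dk}{ik}$ we get
\begin{equation}\label{e:GAB}
\real G_n=\frac12+\frac{\mathcal A}\pi\quad(n\text{ even}),\qquad
G_n=\frac12+\frac{\mathcal A-\mathcal B}\pi\quad(n\text{ odd}).
\end{equation}
Write $\cos k^n$ and $\sin k^n$ as the real and imaginary parts of $e^{ik^n}$, and subtract $\mathcal B(0)=\pi\nu/2$ from $\mathcal B$. Rotating the contour to $\arg k=\pi\nu/2$ and expanding in $y$ gives
\begin{equation}\label{e:series}
\begin{aligned}
\mathcal A(y)&=\sum_{r=1,3,\dots}\frac{(-1)^{(r-1)/2}y^r}{r\cdot r!}\,\Gamma(1+r\nu)\cos\frac{\pi r\nu}2,\\
\mathcal B(y)&=\frac{\pi\nu}2+\sum_{r=2,4,\dots}\frac{(-1)^{r/2}y^r}{r\cdot r!}\,\Gamma(1+r\nu)\sin\frac{\pi r\nu}2 .
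\end{aligned}
\end{equation}
Since $|\Gamma^{(j)}(1+x)|\le C_j\Gamma(2+x)$ for $x\ge0$, these series define smooth functions of $(y,\nu)\in\R\times[0,\frac12]$ and can be differentiated termwise.

\subsection{The strict inequality}

\begin{proof}[Proof of Theorem~\ref{t:gibbs}(i)]
First let $n\ge5$. By \eqref{e:GAB} it suffices to show that $\mathcal A(\pi)>\Si(\pi)$ and $\mathcal B(\pi)<0$. Substitute $s=k^n$ and put $z=s^\nu-1$. Then
\[
\mathcal A(\pi)-\Si(\pi)=\nu\int_0^\infty\sin(\pi z)\,\big(\one_{s<1}-\cos s\big)\frac{ds}s .
\]
Write $\sin(\pi z)=\pi\nu\log s+\rho(s)$. Differentiating the identity
\[
\int_0^\infty s^{a-1}(\one_{s<1}-\cos s)\,ds=\frac1a-\Gamma(a)\cos\frac{\pi a}2,\qquad|a|<1,
\]
at $a=0$ gives
\[
\int_0^\infty\log s\,\big(\one_{s<1}-\cos s\big)\frac{ds}s=\frac{\pi^2}{24}-\frac{\gamma^2}2>0.2446,
\]
where $\gamma$ is Euler's constant. On $(0,1)$ we have $\sin(\pi z)\ge\pi z\ge\pi\nu\log s$, so the contribution of $\rho$ from that interval is nonnegative.

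The contribution of $\rho$ from $(1,\infty)$ is $-\real\int_1^\infty\rho(s)e^{is}\,ds/s$. In the quadrant $\real s\ge1$, $\imag s\ge0$ we have $|\imag z|\le\nu\imag s$. Since $\pi\nu<1$, Jordan's lemma allows us to move the path to $s=1+i\tau$, $\tau>0$. There $|z|\le\nu\tau$. Integrating $\frac d{ds}(z-\nu\log s)=\nu z/s$ along the path gives $|z-\nu\log s|\le\nu^2(|s|-1)$. Moreover,
\[
\frac{|s|-1}{|s|}=\frac{\tau^2}{1+\tau^2+|s|}\le\frac\tau3,
\qquad\text{so}\qquad
\Big|\frac{\rho(s)}s\Big|\le\frac{\sinh(\pi\nu\tau)-\pi\nu\tau}\tau+\frac{\pi\nu^2\tau}3 .
\]
Integrating this bound against $e^{-\tau}$, we conclude that
\[
\frac{\mathcal A(\pi)-\Si(\pi)}{\pi\nu^2}>0.2446-\Big(\frac{\artanh(\pi\nu)}{\pi\nu}-1\Big)-\frac\nu3 .
\]
The right-hand side is decreasing in $\nu$. At $\nu=1/5$ it exceeds $0.2446-0.1756-0.0667>0$.

Next,
\[
-\frac{\mathcal B(\pi)}\nu=\frac\pi2-\int_0^\infty(1-\cos\pi z)\,\frac{\sin s}s\,ds .
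\]
The integral over $(0,1)$ is at most $\frac12\pi^2\nu^2\int_0^1\log^2s\,ds=\pi^2\nu^2<0.4$. By the same change of path, the integral over $(1,\infty)$ is at most
\[
\int_0^\infty\frac{\cosh(\pi\nu\tau)-1}\tau\,e^{-\tau}d\tau=-\tfrac12\log(1-\pi^2\nu^2)<0.3 .
\]
Hence $\mathcal B(\pi)<0$.

For $n=2,3,4$ we evaluate \eqref{e:series} at $y=3$. For $r\ge21$ the $r$th term has modulus at most $d_r=3^r\Gamma(1+r/2)/(r\cdot r!)$. We have $d_{21}<1.2\cdot10^{-4}$ and $d_{r+1}/d_r\le3\sqrt{1+r/2}/(r+1)<\frac12$, so these terms sum to less than $3\cdot10^{-4}$. The terms with $r\le20$ give, to three decimals,
\[
\real G_2(3)\approx1.169,\qquad G_3(3)\approx1.251,\qquad\real G_4(3)\approx1.101 .
\]
All three exact values therefore exceed $1.09>1+\g$.
\end{proof}

\subsection{Large order}

\begin{proof}[Proof of Theorem~\ref{t:gibbs}(ii)]
As in \cite{BT}, we split the integral for $G_n$ at $|k|=1$:
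\[
G_n(y)-\frac12-\frac{\Si(y)}\pi=\frac1{2\pi}\int_{-1}^1e^{iky}\,\frac{e^{-ik^n}-1}{ik}\,dk+\frac1{2\pi}\int_{|k|>1}e^{iky-ik^n}\frac{dk}{ik}.
\]
The first term is at most $1/(\pi n)$ in modulus. In the second, the phase has second derivative of modulus at least $n(n-1)$. Van der Corput's lemma \cite[Ch.~VIII]{Stein} thus bounds it by $C/n$, uniformly in $y$.

The function $\Si$ has a nondegenerate global maximum at $\pi$, and its supremum outside any neighborhood of $\pi$ is strictly smaller. For large $n$ the maximum of $\real G_n$ is therefore attained near $\pi$. By \eqref{e:series} and the implicit function theorem, for each parity its location and value are smooth functions of $\nu$ up to $\nu=0$. This gives the complete expansions.

To find the coefficients, put $y=e^{\gamma\nu}w$ and $\Theta=w\partial_w$, and use
\[
e^{\gamma x}\Gamma(1+x)=1+\frac{\pi^2}{12}x^2-\frac{\zeta(3)}3x^3+O(x^4).
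\]
Then \eqref{e:series} becomes, in $C^2$ near $w=\pi$,
\begin{align*}
\mathcal A&=\Si(w)-\frac{\pi^2\nu^2}{24}\,\Theta\sin w-\frac{\zeta(3)\nu^3}3\,\Theta^2\sin w+O(\nu^4),\\
\mathcal B&=\frac{\pi\nu}2\cos w+\frac{\pi^3\nu^3}{48}\,\Theta^2\cos w+O(\nu^4).
\end{align*}
Both $w$-derivatives are $O(\nu^2)$ at $w=\pi$. The maximum in \eqref{e:GAB} thus differs from the value at $w=\pi$ by $O(\nu^4)$. At that point $\Theta\sin w=\Theta^2\sin w=-\pi$ and $\Theta^2\cos w=\pi^2$, and the stated formulas follow.
\end{proof}

\subsection{The overshoot of the solution}

\begin{proof}[Proof of Theorem~\ref{t:gibbs}(iii)]
Let $F=(q_o-q_o(c^-))/[q_o(c)]$ and $\ep=t^{1/n}$. As in Section~\ref{s:L2}, $F(c+\ep y)\to H(y)$ in $L^2(dy/(1+y^2))$. For every Schwartz function $\varphi$ we have $e^{i\omega_\ep(D)}\varphi\to e^{iD^n}\varphi$ in the Schwartz topology. Hence
\[
\frac{q(c+\ep y,t)-q_o(c^+)}{[q_o(c)]}\longrightarrow G_n(y)-1
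\]
in the sense of distributions. Testing against nonnegative bump functions of integral one gives \eqref{e:overshoot}.

Now suppose that $q_o$, and hence $F$, admits the uniform expansion of order $0$. Choose $\eta>0$ with $\eta(1+2\|\Phi_0\|_\infty)\le\g_n$. Let $\delta$ be so small that $|F(x)-H(x-c)|\le\eta$ for $0<|x-c|<2\delta$. For a finite set $S$ containing $c$, consider on $|x-c|<\delta$ the real part of
\[
F(x)+\sum_{c'\in S}[F(c')]\,\Phi_0\big((x-c')/\ep\big).
\]
The term indexed by $c'$ is $o(1)$ where $|x-c'|\ge\sqrt\ep$. The real part is therefore at most $1+\g_n+o(1)$ where $|x-c|<\sqrt\ep$, and at most $1+\eta+2\eta\|\Phi_0\|_\infty+o(1)$ elsewhere. Applying \eqref{e:uniform} and enlarging $S$ shows that the upper limit in \eqref{e:overshoot} is at most $\g_n$.
\end{proof}

\section{Concluding remarks}\label{s:remarks}

{\bf1.} The exponent $\beta$ records the size $j^{-\beta}$ of the $j$th oscillation of $\Phi_m$. For jumps of the IC itself it equals $1/2$ for every $n$. The $j$th oscillation of the sine integral has size $1/j$. The dispersive problem thus demands more of the data than Fourier summation does, although $G_n$ converges uniformly to the classical Gibbs profile.

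{\bf2.} The results with $m=0$ and $q_o\in L^2$ carry over to the cubic equations $iq_t+q_{xx}=\pm|q|^2q$, by comparison with the linear flow in the spirit of \cite{Taylor}. Indeed, the $L^2$ solution \cite{Tsutsumi} lies in the Strichartz space $L^{12}([0,1];L^3(\R))$. Its uniform distance from the linear solution is therefore at most $C\int_0^t(t-s)^{-1/2}\|q(\cdot,s)\|_3^3\,ds=O(t^{1/4})$.

{\bf3.} Like its models for Fourier series, Theorem~\ref{t:main} identifies the largest admissible class of regulated functions that is invariant under changes of variable. It does not assert that every individual function admitting the expansion lies in $\W_\beta$.

{\bf4.} By Theorem~\ref{t:gibbs}(ii), $\g_{n+2}<\g_n$ for all large $n$. The numerical values in \cite{BT} suggest that this holds for every $n\ge2$. We have not proved this.

\appendix

\section{Estimates for the oscillatory integrals}

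\begin{lemma}\label{l:kernel}
There are an integer $B\ge2$ and a power of two $N_0\ge2B$, depending only on $\omega$, with the following property. Let $a$ be smooth and supported in $\frac12\le|k|\le2$. For $N\ge N_0$, $0\le\ep\le1$ and $2^{-n}\le\tau\le1$, the kernel
\[
K(y)=\frac1{2\pi}\int e^{iky-i\tau\omega_\ep(k)}a(k/N)\,dk
\]
satisfies, with $C=C(\omega,a)$,
\begin{align}
|K(y)|&\le CN^{1-n/2}&&\text{for all }y,\label{e:K1}\\
|K(y)|&\le CN(N^n+N|y|)^{-2}&&\text{if }|y|\notin[N^{n-1}/B,\,BN^{n-1}].\label{e:K2}
\end{align}
\end{lemma}

\begin{proof}
After the substitution $k=N\xi$ the phase is $Ny\xi-\tau N^n\omega_{\ep/N}(\xi)$. If $N_0$ is large, then $|\omega_{\ep/N}'|$ and $|\omega_{\ep/N}''|$ lie between two positive constants on $\frac12\le|\xi|\le2$. Van der Corput's lemma gives \eqref{e:K1}. If $B$ is large and $y$ is as in \eqref{e:K2}, the first derivative of the phase has modulus at least $(N^n+N|y|)/C$, while the higher derivatives are $O(N^n)$. Two integrations by parts give \eqref{e:K2}.
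\end{proof}

\begin{lemma}\label{l:waves}
The function $\Phi_m$ is smooth on $(0,\infty)$, and there are $\sigma>0$ and $0<y_0<y_1<\cdots$ for which \eqref{e:waves} holds.
\end{lemma}

\begin{proof}
Let $y>0$, and indent the path in the definition of $\Phi_m$ so that it passes above the origin. The subtracted polynomial then contributes nothing, and
\[
\Phi_m(y)=\frac1{2\pi}\int e^{iky-ik^n}\frac{dk}{(ik)^{m+1}}
\]
along the indented path. Turning the ends of the path into the sectors where $e^{-ik^n}$ decays shows that this function is smooth.

The real stationary points are $k_*=(y/n)^{1/(n-1)}$ and, for odd $n$, also $-k_*$. At $k_*$ the phase equals $\theta=(n-1)k_*^n$, and the stationary phase contribution is a nonzero constant times $k_*^{-m-1}k_*^{-(n-2)/2}e^{i\theta}=k_*^{-n\beta}e^{i\theta}$. The nonreal saddle points contribute exponentially small terms. The method of steepest descent, carried out for these integrals in \cite[\S2.3 and Appendix~B]{BT}, therefore gives
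\[
\Phi_m(y)=\theta^{-\beta}\big(b_+e^{i\theta}+b_-e^{-i\theta}+o(1)\big),\qquad y\to+\infty,
\]
with constants $b_\pm$ and $b_+\ne0$. Choose $\theta_0$ with $b_+e^{i\theta_0}+b_-e^{-i\theta_0}\ne0$. Define $y_j$ by $\theta=\theta_0+\pi(j+j_0)$, with $j_0$ large and fixed. The leading terms at consecutive points $y_j$ have opposite signs, and \eqref{e:waves} follows.
\end{proof}

\section{The modulus of variation}\label{a:variation}

Fix a regulated function $f$ and write $V(J)=V_\beta(f;J)$. Let $v(M;J)$ be the supremum of $\sum_{j=1}^P|f(x_j)-f(x_{j-1})|$ over chains in $J$ with $P\le M$. Clearly $v(M;J)\le M^\beta V(J)$.

\begin{lemma}\label{l:var}
\leavevmode
\begin{enumerate}
\item[(i)] Let $J_1,J_2,\ldots$ be disjoint open subintervals of $J$, listed from left to right or from right to left, and let $M_{i+1}\ge2M_i\ge2$. Then
\[
\sum_iM_i^{-\beta}v(M_i;J_i)\le4^\beta V(J).
\]
\item[(ii)] If $f\in\W_\beta$ and $\eta>0$, there is a finite set $Z$ such that $V(J)\le\eta$ for every component $J$ of $\R\setminus Z$. Moreover $V(\R)<\infty$.
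\item[(iii)] If $f\in\W_\beta$, then $v(M;\R)=o(M^\beta)$ as $M\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to treat finitely many intervals. In each $J_i$ take a chain with at most $M_i$ increments, orient it in the direction of the list, and concatenate. The increments from $J_i$ receive indices at most $\sum_{l\le i}(M_l+1)\le4M_i$.

(ii) Every point of the compact space $[-\infty,\infty]$ has a neighborhood whose punctured one-sided parts satisfy $V\le\eta$. Take a finite subcover, and let $Z$ consist of its finite centers and endpoints. In any chain, at most $2|Z|$ increments fail to have both ends in the same component of $\R\setminus Z$. The increments within one component contribute at most $\eta$, because the weights $j^{-\beta}$ decrease. Hence $V(\R)\le(|Z|+1)\eta+4|Z|\sup|f|$.

(iii) If $\beta>1$, this follows from $v(M;\R)\le2M\sup|f|$. Let $\beta\le1$. Given $\eta$, let $J_i$ be the components in (ii), and put $\ell_i=\limsup_{M\to\infty}M^{-\beta}v(M;J_i)$. Then $\ell_i\le\eta$. Applying (i) with rapidly increasing $M_i$ that nearly realize these upper limits gives $\sum\ell_i\le4^\beta V(\R)$. Splitting chains at $Z$, we have
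\[
v(M;\R)\le\max_{\sum M_i\le M}\ \sum_i\ell_iM_i^\beta+o(M^\beta).
\]
By H\"older's inequality,
\[
\sum_i\ell_iM_i^\beta\le\Big(\sum_i\ell_i\Big)^{1-\beta}\Big(\sum_i\ell_iM_i\Big)^\beta\le\big(4^\beta V(\R)\big)^{1-\beta}\eta^\beta M^\beta .
\]
Since $\eta$ is arbitrary, the claim follows.
\end{proof}

\end{document}
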